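# On Fragments of Counting Propositional Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prenex formulas of counting propositional logic with $k$ quantifiers and a CNF matrix are known to be complete for level $k$ of the counting hierarchy. We determine how much of this syntax is needed. Fix a finite set of Boolean constraints for the matrix, and fix any of the thresholds to rationals in $(0,1)$. Validity is in $\mathsf P$ if the constraints are affine or all thresholds are fixed. Otherwise it is many-one complete for level $j$, where $j$ is the position of the last threshold left free. In particular, a conjunction of implications and a single free threshold suffice at every level. For formulas not in prenex form, we replace the number of quantifiers by the length of their longest dependency chain. This puts the univariate logic in unbounded-error probabilistic time $n^{O(\log n/\log\log n)}$.

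## 1 Introduction

Propositional logic supplies complexity theory with many of its complete problems, and these are most useful when their syntax is poorest. For satisfiability, Schaefer's theorem [21] says exactly how poor the syntax can be. Analogous classifications exist for the levels of the polynomial hierarchy [17] and, under Turing reductions, for model counting [10].

The corresponding logic for Wagner's counting hierarchy [24], defined by $\mathsf{CH}_0=\mathsf P$ and $\mathsf{CH}_{k+1}=\mathsf{PP}^{\mathsf{CH}_k}$, is the *counting propositional logic* $\mathsf{CPL}$ of Antonelli, Dal Lago and Pistone [2]. Its formula $\mathbf C^q_aA$ says that $A$ holds for at least a fraction $q$ of the valuations of the atoms named $a$. The main complexity theorem of [2] is that validity of closed formulas
$$\mathbf C^{q_1}_{a_1}\cdots\mathbf C^{q_k}_{a_k}\varphi$$
is $\mathsf{CH}_k$-complete. There, $\varphi$ is an arbitrary CNF and all the thresholds $q_i$ belong to the input.

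Our main result, Theorem 10, sharpens this theorem to a classification. Let $\varphi$ be a conjunction of constraints from a finite set $\Gamma$. Let each threshold be either part of the input or fixed in $(0,1)$, and let $j$ be the last position of the first kind.

- If $\Gamma$ is affine, or there is no such position, validity is in $\mathsf P$.
- In every other case, validity is $\mathsf{CH}_j$-complete under many-one reductions.

No constants or negations are assumed to be available. Thus the theorem of [2] remains true when $q_1=\dots=q_{k-1}=\frac12$ and all clauses have the form $x\to y$, or all have the form $x\lor y$. With unboundedly many quantifiers, the same fragments are $\mathsf{PSPACE}$-complete. As far as we know, the classification is new already for $k=1$. There it shows that comparing the number of independent sets of a bipartite graph with a given integer is $\mathsf{PP}$-complete.

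Our second result, Theorem 12, concerns arbitrary formulas. Prenexing, as in [2], spends one level of the hierarchy on each quantifier. We show that only chains of dependent quantifiers need to be paid for. The reduction is polynomial for bounded nesting depth, and takes time $n^{O(\log n/\log\log n)}$ in general.

Section 2 explains the idea of the hardness proof. Section 3 defines the fragments and gives the upper bounds. Section 4 contains the central construction, and Section 5 derives the classification from it. Section 6 treats non-prenex formulas. Two calculations are deferred to the Appendix.

## 2 On Thresholds, Constraints, and Slices

Counting the models of a conjunction of implications is $\#\mathsf P$-hard, but the known reductions do not suit a counting quantifier. They recover the desired number by interpolation, by subtracting two counts, or by extracting some digits of one count [4, 10]. A quantifier can only compare *one* count with a number written down in advance. We must therefore know all the digits of the count that come before the interesting ones.

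Two observations make this possible. First, a single kind of binary clause can express any product of local weights that are powers of two, at the price of an extra factor depending only on the *number* of true atoms. That factor is huge, but its sum over all valuations is easy to compute. Second, the local weights can be arranged along a cycle so that only two terms survive when their product is expanded and summed. One is the easy sum. The other counts the models of a 3CNF of our choice.

The outer quantifiers raise a different problem. A matrix made of clauses $x\lor y$ is monotone, so it cannot define arbitrary predicates of the outer atoms. It can, however, define *slice functions* in the sense of Berkowitz [7]: these are true above some Hamming weight, false below it, and nontrivial only at that weight. We will see that a counting quantifier can be made to simulate any other one on a well-chosen slice.

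## 3 Fragments of Counting Propositional Logic

### 3.1 Matrices and Threshold Patterns

Formulas of $\mathsf{CPL}$ are built from named atoms with $\neg,\land,\lor$ and the quantifiers $\mathbf C^q_a$ and $\mathbf D^q_a$, where $q\in[0,1]$ is a rational written in binary. We identify a name with a finite *block* $x$ of atoms containing all the occurring atoms of that name. Write $|x|$ for the length of the block, $\mathrm{wt}(x)$ for the number of ones in a valuation of it, and $\#_xA$ for the number of its valuations satisfying $A$. Given values for the other atoms,
$$\mathbf C^q_xA\ \text{ is true}\iff \#_xA\ge q\,2^{|x|},$$
and $\mathbf D^q_xA$ is its negation. Adding unused atoms to a block does not affect this condition. A closed formula is *valid* when it is true. Hardness and completeness always refer to polynomial-time many-one reductions.

**Definition.** A *constraint language* $\Gamma$ is a finite set of Boolean relations. A *$\Gamma$-matrix* is a conjunction of constraints $R(v_1,\dots,v_r)$, where $R\in\Gamma$ and the $v_i$ are atoms, not necessarily distinct. Each $R$ is spelled out by a fixed CNF. We call $\Gamma$ *affine* if each of its relations is the solution set of a linear system over $\mathbb F_2$.

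**Definition.** A *pattern* is a sequence $\pi=(\pi_1,\dots,\pi_k)$ in which each entry is a rational in $(0,1)$ or the symbol $*$. Its *level* is the largest $j$ with $\pi_j=*$, or $0$ if there is none. The problem $\mathrm{Val}(\Gamma,\pi)$ asks whether a closed formula
$$\mathbf C^{q_1}_{x_1}\cdots\mathbf C^{q_k}_{x_k}\varphi$$
is valid, where $\varphi$ is a $\Gamma$-matrix and $q_i=\pi_i$ whenever $\pi_i\ne *$. The other thresholds are arbitrary rationals in $[0,1]$.

Our reductions start from the set $W_k$ of true sentences
$$\exists^{\ge b_1}u_1\cdots\exists^{\ge b_k}u_k\ E(u_1,\dots,u_k),\tag{1}$$
where $E$ is a Boolean circuit, each $u_i$ ranges over $\{0,1\}^n$, and $1\le b_i\le2^n$. This set is $\mathsf{CH}_k$-complete [23, 24]; equal block lengths are obtained by adding dummy variables. The union of all the $W_k$ is $\mathsf{PSPACE}$-complete, since $b_i=1$ and $b_i=2^n$ give $\exists$ and $\forall$.

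### 3.2 Eliminating Quantifiers

**Proposition 1.** If $\Gamma$ is affine, validity of closed formulas $\mathbf C^{q_1}_{x_1}\cdots\mathbf C^{q_k}_{x_k}\varphi$ with a $\Gamma$-matrix is in $\mathsf P$, even when $k$ is part of the input.

*Proof.* Let $\varphi(x,y)$ be a linear system, and let $\rho$ be the rank of the coefficient matrix of $y$. The fraction of satisfying $y$ is $2^{-\rho}$ if $x$ lies in the projection of the solution set, and $0$ otherwise. So $\mathbf C^q_y\varphi$ defines the whole space if $q=0$, that projection if $0<q\le2^{-\rho}$, and the empty set otherwise. In each case Gaussian elimination gives a defining system with at most $|x|+1$ equations. Repeat this for each quantifier. ∎

Fixed thresholds are eliminated with Tantau's Threshold Locality Theorem [22], which he applies in this way to iterated majority. It states that for all $w$ and $q$ there is an $s$ with the following property: a CNF of width at most $w$ has satisfaction probability at least $q$ if and only if every set of at most $s$ of its clauses does.

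**Proposition 2.** If $\pi$ has level $j$, then $\mathrm{Val}(\Gamma,\pi)\in\mathsf{CH}_j$.

*Proof.* Let $\varphi(x,y)$ be a CNF of width $w$, and let $q$ be fixed. Applying locality under each valuation of $x$ gives
$$\mathbf C^q_y\varphi\ \equiv\bigwedge_{\varphi'\subseteq\varphi,\ |\varphi'|\le s}\mathbf C^q_y\varphi'.$$
There are polynomially many conjuncts, and each involves at most $ws$ atoms. Their truth tables yield an equivalent CNF of width at most $ws$ in polynomial time. After $k-j$ such steps only $j$ quantifiers remain. ∎

## 4 Counting with Binary Clauses

In this section $S(v,d)$ is either $v\lor d$ or $d\to v$. We use one property common to both: $S(1,d)$ holds for both values of $d$, and $S(0,d)$ holds for exactly one. An *$S$-matrix* is an $\{S\}$-matrix.

### 4.1 An Exact Identity

For a block $v=(v_1,\dots,v_\nu)$ and $T\subseteq\{1,\dots,\nu\}$, put $v_T=\prod_{i\in T}v_i$.

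**Lemma 3 (Symmetrization).** Let $P(v)=\sum_{|T|\le9}p_Tv_T$ have integer coefficients with $|p_T|<M$, where $M$ is an integer. In time polynomial in $\nu$ and $M$ one can build an $S$-matrix $\varphi(v,d)$ such that
$$\#_d\,\varphi(v,d)=B(\mathrm{wt}(v))\cdot2^{P(v)},\qquad\text{where } B(w)=2^{M\sum_{i\le9}\binom wi}.$$

*Proof.* A fresh atom $d$, subject to $S(v_i,d)$ for all $i\in T$, has two admissible values if $v_T=1$ and one otherwise. It therefore contributes a factor $2^{v_T}$. Introduce $p_T+M>0$ such atoms for *every* $T$ with $|T|\le9$. The claim follows from $\sum_{|T|\le9}v_T=\sum_{i\le9}\binom{\mathrm{wt}(v)}i$. ∎

**Lemma 4 (Cycle Lemma).** Given a circuit $E(x,u)$, one can compute in polynomial time an $S$-matrix $\varphi(x,y)$ and positive integers $K(w),L(w)$, for $0\le w\le|x|$, such that for all $x$
$$\#_y\,\varphi(x,y)=K(\mathrm{wt}(x))+L(\mathrm{wt}(x))\cdot\#_uE(x,u).\tag{2}$$
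The graph formed by the clauses of $\varphi$ is bipartite, and some clause joins two distinct atoms of $y$.

*Proof.* Let the block $z$ consist of the atoms of $u$, one atom for each gate of $E$, and a twin for each of these. Write a 3CNF $\psi(x,z)$ saying that the gates are evaluated correctly, that the output is $1$, and that twins have opposite values. Then $\#_z\psi=\#_uE$ for every $x$. If $|z|=2\ell$, every model has $\mathrm{wt}(z)=\ell$.

Index the clauses of $\psi$ by $c\in\mathbb Z_m$, repeating one if necessary so that $m\ge3$. Let $g_c(x,z)\in\{0,1\}$ be the truth value of clause $c$. For each $c$ take a fresh triple of atoms $s_c$, and let $s$ be the block of all these $3m$ atoms. For $\alpha,\beta\in\{0,1\}^3$ define
$$\tau(\alpha,\beta)=\begin{cases}2&\text{if }\mathrm{wt}(\alpha)=\mathrm{wt}(\beta)=1\text{ and }\alpha=\beta,\\-1&\text{if }\mathrm{wt}(\alpha)=\mathrm{wt}(\beta)=1\text{ and }\alpha\ne\beta,\\0&\text{otherwise,}\end{cases}$$
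and put
$$F(x,z,s)=\prod_{c\in\mathbb Z_m}\bigl(2+g_c(x,z)\,\tau(s_c,s_{c+1})\bigr).$$

Each factor lies in $\{1,2,4\}$ and depends on at most nine atoms. By Möbius inversion, its binary logarithm is a multilinear polynomial of degree at most $9$ with integer coefficients of absolute value at most $2^{10}$. So Lemma 3 applies to $v=(x,z,s)$ and $P=\log_2F$, with $M=2^{11}m$. Taking $y=(z,s,d)$, we obtain
$$\#_y\varphi=\sum_{z,s}B\bigl(\mathrm{wt}(x)+\mathrm{wt}(z)+\mathrm{wt}(s)\bigr)\,F(x,z,s).\tag{3}$$
Every clause joins an atom of $v$ to an atom of $d$, and every atom of $s$ occurs in a clause. This gives the last sentence of the lemma.

Now substitute in (3) the expansion
$$F=\sum_{I\subseteq\mathbb Z_m}2^{m-|I|}\prod_{c\in I}g_c\,\tau(s_c,s_{c+1}).$$
There are three kinds of terms.

- *$I$ is neither empty nor all of $\mathbb Z_m$.* Choose $c\in I$ with $c-1\notin I$, and fix all atoms outside $s_c$. The triple $s_c$ occurs in the product only in $\tau(s_c,s_{c+1})$. Only its three values of weight one can contribute, and they give the same value of $B$. The sum of $\tau(s_c,s_{c+1})$ over these three values is $0$, whatever $s_{c+1}$ is. So $I$ contributes nothing.

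- *$I=\emptyset$.* The contribution is $K(\mathrm{wt}(x))$, where
$$K(w)=2^m\sum_{i=0}^{2\ell+3m}\binom{2\ell+3m}{i}B(w+i).$$

- *$I=\mathbb Z_m$.* A term is nonzero only if $\psi(x,z)$ holds and every $s_c$ has weight one. The argument of $B$ is then $\mathrm{wt}(x)+\ell+m$. On triples of weight one, $\tau$ is a symmetric $3\times3$ matrix with eigenvalues $3,3,0$. Hence $\sum_s\prod_c\tau(s_c,s_{c+1})=\operatorname{tr}\tau^m=2\cdot3^m$. The contribution is $L(\mathrm{wt}(x))\cdot\#_z\psi$, where
$$L(w)=2\cdot3^m\,B(w+\ell+m).$$

This proves (2). The numbers $K(w)$ and $L(w)$ have polynomially many digits, and the displayed expressions compute them in polynomial time. ∎

**Corollary 5.** Given a bipartite graph and an integer $t$, it is $\mathsf{PP}$-complete to decide whether the graph has at least $t$ independent sets. It is $\mathsf{C_=P}$-complete to decide whether it has exactly $t$.

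*Proof.* Membership is clear. Apply Lemma 4 with $x$ empty and $S$ the disjunction. The models of $\varphi$ are the complements of the independent sets of a bipartite graph. Comparing their number with $K(0)+L(0)b$ is the same as comparing $\#_uE$ with $b$. ∎

### 4.2 Defining Slice Functions

**Lemma 6 (Slice Lemma).** Given a circuit $E(x,u)$ and integers $b\ge0$ and $0\le h\le|x|$, one can compute in polynomial time an $S$-matrix $\varphi(x,y)$ and an integer $1\le t\le2^{|y|}$ such that
$$\#_y\varphi(x,y)\ge t\iff\mathrm{wt}(x)>h\ \text{ or }\ \bigl(\mathrm{wt}(x)=h\text{ and }\#_uE(x,u)\ge b\bigr).$$

*Proof.* Take $\varphi_0(x,y_0)$ from Lemma 4. Put $Z(x)=\#_{y_0}\varphi_0$ and $t_0=K(h)+L(h)b$. Then $1\le Z(x)\le2^{|y_0|}$ and $t_0\ge1$. Let $p$ be least with $2^p>\max(t_0,2^{|y_0|})$.

For each atom $v$ of $x$, add $p$ clauses $S(v,d)$, each with a fresh atom $d$. The count becomes $2^{p\,\mathrm{wt}(x)}Z(x)$. Let $t=2^{ph}t_0$.

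If $\mathrm{wt}(x)>h$, the count is at least $2^{ph+p}>t$. If $\mathrm{wt}(x)<h$, it is at most $2^{ph-p+|y_0|}<t$. If $\mathrm{wt}(x)=h$, then by (2) it reaches $t$ exactly when $\#_uE\ge b$.

Finally, some clause lies within $y$, so the count is always below $2^{|y|}$. If $t>2^{|y|}$, we may therefore replace $t$ by $2^{|y|}$. ∎

## 5 Climbing the Counting Hierarchy

### 5.1 Prescribing the Outer Thresholds

Let $T_m(h)$ be the number of words in $\{0,1\}^m$ of weight at least $h$. The next lemma, proved in Appendix A, says that any threshold can be made to fall well inside a slice.

**Lemma 7.** Fix a rational $q\in(0,1)$. Given $n\geq 1$, one can compute in time polynomial in $n$ integers $m=O(n)$ and $0\le h\le m$ with
$$T_m(h+1)+2^n\ \le\ q\,2^m\ \le\ T_m(h)-2^n.$$

**Proposition 8.** Let $S$ be any binary Boolean relation with exactly three tuples, and fix rationals $q_1,\dots,q_{k-1}\in(0,1)$. A sentence (1) can be turned in polynomial time into an equivalent closed formula
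$$\mathbf C^{q_1}_{x_1}\cdots\mathbf C^{q_{k-1}}_{x_{k-1}}\mathbf C^{t/2^{|y|}}_y\varphi\tag{4}$$
with an $S$-matrix $\varphi$ and an integer $t$. If all the $q_i$ equal $\frac12$, the time is polynomial even when $k$ is part of the input.

*Proof.* Complementing all atoms preserves the truth value of a closed formula. We may thus assume that the tuple missing from $S$ begins with $0$, so that Section 4 applies.

For $i<k$, take $m_i,h_i$ from Lemma 7 applied to $q_i$ and $n$. Give $x_i$ length $m_i$, and put
$$r_i=\lceil q_i2^{m_i}\rceil-T_{m_i}(h_i+1),\qquad\text{so that}\quad 2^n\le r_i\le\binom{m_i}{h_i}-2^n.$$
List the words of length $m_i$ and weight $h_i$ lexicographically. Call the first $2^n$ *codes*; they represent the values of $u_i$ in order. Call the next $r_i-b_i$ words *accepting*. The bounds on $r_i$ and $b_i$ ensure that this is possible. Call all other words of length $m_i$ *rejecting*. The position of a word in the list is a sum of binomial coefficients, so words can be classified and decoded in polynomial time.

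Define a circuit $E'(x_1,\dots,x_{k-1},u_k)$ as follows. If every $x_i$ is a code, it evaluates $E$ on the decoded values and $u_k$. Otherwise it outputs $1$ exactly when the first non-code is accepting. Apply Lemma 6 to $E'$ with $b=b_k$ and $h=\sum_{i<k}h_i$. This defines (4).

For $0\le i<k$, let $G_i(x_1,\dots,x_i)$ be (4) without its first $i$ quantifiers, and let $\Delta_i=\sum_{l\le i}(\mathrm{wt}(x_l)-h_l)$. We prove the following by downward induction on $i$.

1. $G_i$ is true if $\Delta_i>0$, and false if $\Delta_i<0$.
2. If $\mathrm{wt}(x_l)=h_l$ for all $l\le i$ and some $x_l$ is not a code, then $G_i$ is true exactly when the first non-code is accepting.
3. If $x_1,\dots,x_i$ are codes, then $G_i$ agrees with (1) without its first $i$ quantifiers, evaluated at the decoded values.

For $i=k-1$ this follows from Lemma 6 and $1\le b_k\le2^n$. Assume it for some $i\ge1$. By definition, $G_{i-1}$ holds exactly when at least $T_{m_i}(h_i+1)+r_i$ values of $x_i$ satisfy $G_i$.

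If $\Delta_{i-1}>0$, all $T_{m_i}(h_i)$ words of weight at least $h_i$ satisfy $G_i$, and these are enough. If $\Delta_{i-1}<0$, only words of weight above $h_i$ can satisfy it, and these are too few. This proves the first statement.

If $\Delta_{i-1}=0$, all words of weight above $h_i$ satisfy $G_i$, and none of weight below $h_i$ does. So $G_{i-1}$ holds exactly when at least $r_i$ words of weight $h_i$ satisfy $G_i$. Under the hypothesis of the second statement, either all of them do or none does, according to the first non-code. Under the hypothesis of the third, the satisfying non-codes of that weight are the $r_i-b_i$ accepting words. Hence $G_{i-1}$ holds exactly when at least $b_i$ codes satisfy $G_i$. This completes the induction.

The third statement for $i=0$ is the required equivalence. Lemma 6 is used only once, on a circuit of polynomial size, which also gives the claim about unbounded $k$. ∎

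### 5.2 From Binary Clauses to Arbitrary Constraints

We use a lemma of Creignou, Khanna and Sudan [11, Lemma 5.30], also proved in [12]. For every non-affine relation $R$ and each $e\in\{0,1\}$, it provides a binary relation $S$ with three tuples and a conjunction $\chi(v_1,v_2,w)$ of $R$-constraints, in which the constant $e$ may occur as an argument, such that
$$\#_w\chi(v_1,v_2,w)=\begin{cases}1&\text{if }S(v_1,v_2),\\0&\text{otherwise.}\end{cases}\tag{5}$$
To remove the constant, we adapt the pinning argument of Dyer, Goldberg and Jerrum [12].

**Proposition 9.** Proposition 8 holds with any non-affine relation $R$ in place of $S$.

*Proof.* For either choice of $e$, apply Proposition 8 to the relation $S$ in (5). Replace each clause by a copy of $\chi$, and add its auxiliary atoms to $y$. The innermost count is unchanged, so we keep the integer $t$. We obtain a formula (4) whose matrix uses only $R$ and the constant $e$. It remains to choose $e$ and remove it.

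*Suppose that $R$ is closed under complementing all coordinates.* Choose $e=0$. Replace the constant by a fresh atom $c$ in the outermost block, and keep all the rational thresholds. For $c=0$, the scope of the outermost quantifier holds for the same fraction of valuations as before. Complementing all atoms preserves the matrix, so the fraction for $c=1$ is the same. The truth value is therefore unchanged.

*Otherwise*, choose $a\in R$ whose complement is not in $R$. Identify the coordinates where $a$ is $0$, and separately those where it is $1$. This gives a binary relation $R'$, possibly with a dummy coordinate, that contains $(0,1)$ but not $(1,0)$. Its two coordinates equal $1$ in different numbers of tuples, so they cannot both be balanced. Thus one coordinate takes some value $e$ in $\lambda$ tuples and the value $1-e$ in $\lambda'<\lambda$ tuples. Since $\lambda\le2$, we have $\lambda'\le\lambda/2$.

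Use this $e$. Let $Y=|y|$, and let $Z(x)$ be the innermost count, where $x=(x_1,\dots,x_{k-1})$. Replace the constant by a fresh atom $c$. Add $Y+1$ copies of $R'$, each with $c$ in the unbalanced coordinate and a fresh atom in the other. Put all the new atoms in the innermost block. The count becomes
$$\lambda^{Y+1}Z(x)+(\lambda')^{Y+1}Z'(x),\qquad\text{with }0\le Z'(x)\le2^Y.$$
The second term is at most $\lambda^{Y+1}/2$. So the new count is at least $\lambda^{Y+1}t$ exactly when $Z(x)\ge t$, and we take $\lambda^{Y+1}t$ as the new integer threshold. ∎

### 5.3 The Classification

**Theorem 10.** Let $\Gamma$ be a constraint language and $\pi$ a pattern of level $j$.

1. If $\Gamma$ is affine or $j=0$, then $\mathrm{Val}(\Gamma,\pi)\in\mathsf P$.
2. Otherwise, $\mathrm{Val}(\Gamma,\pi)$ is $\mathsf{CH}_j$-complete.

When the number of quantifiers and the thresholds are part of the input, validity is in $\mathsf P$ for affine $\Gamma$ and is $\mathsf{PSPACE}$-complete for every other $\Gamma$. Hardness holds even if all thresholds but the innermost equal $\frac12$.

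*Proof.* Propositions 1 and 2 give the upper bounds in $\mathsf P$ and $\mathsf{CH}_j$. Recursive evaluation uses polynomial space.

For hardness, choose a non-affine $R\in\Gamma$ and apply Proposition 9 to $W_j$. For $i<j$ use $q_i=\pi_i$, or $q_i=\frac12$ if $\pi_i=*$. Let the quantifiers after position $j$ bind unused names. Their thresholds are positive, so they do not affect the truth value. For unbounded prefixes, apply Proposition 9 to $\bigcup_kW_k$ with all outer thresholds equal to $\frac12$. ∎

**Remark.** The statement does not extend to fixed thresholds $0$ and $1$, unless the hierarchy collapses. A threshold $0$ makes the formula valid, while $\mathbf C^1$ is the universal quantifier. For a monotone matrix, $\mathbf C^1_x\mathbf C^q_y\varphi(x,y)$ is equivalent to $\mathbf C^q_y\varphi(0,y)$, and so is decided in $\mathsf{PP}$. We do not classify prefixes with such fixed universal quantifiers.

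## 6 Beyond Prenex Form

We now consider arbitrary closed formulas, with bound names renamed apart and with truth constants allowed.

**Definition.** A *dependency chain* is a sequence $A_1,\dots,A_r$ of quantified subformulas such that the name bound at the head of $A_i$ is free in $A_{i+1}$. The *rank* of a formula is the maximum length of such a chain. Its *depth* is the maximum number of nested quantifiers.

The rank is at most the depth, which is at most the number of quantifiers. In the univariate logic $\mathsf{CPL}_0$ of [2], each quantifier binds all atoms in its scope. Its formulas therefore have rank at most $1$, whatever their depth.

Recall that a $\mathsf{GapP}^O$ function is a difference of two $\#\mathsf P^O$ functions. The next lemma is a quantitative form of the method of Beigel, Reingold and Spielman [6] and of Fortnow and Reingold [14]. It is proved in Appendix B.

**Lemma 11.** Let $g\in\mathsf{GapP}^O$ take only odd values. Consider a polynomial-time procedure which, on an input of length $n$, computes a number $1\le r\le n$ and then asks $r$ rounds of parallel questions "is $g(\omega)>0$?". Suppose that, whatever the answers, each round has at most $2n^2$ questions, all with $|g(\omega)|\le2^{n+2}$. Then the language it decides many-one reduces in time $n^{O(r)}$ to a language in $\mathsf{PP}^O$.

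**Theorem 12.** Fix $k\ge1$. Validity of closed formulas of rank at most $k$ is in $\mathsf P^{\mathsf{CH}_k}$. On formulas of length $n$ and depth at most $d$, where $d\ge1$, it many-one reduces to any $\mathsf{CH}_k$-complete problem in time
$$n^{O(\min(d,\ \log n/\log\log n))}.$$
In particular, for fixed $d\ge k$, validity for rank at most $k$ and depth at most $d$ is $\mathsf{CH}_k$-complete.

*Proof.* We prove the first assertion by induction on $k$. Closed formulas of rank $0$ are evaluated in $\mathsf P$.

Let $A$ have rank at most $k$. Call its closed quantified subformulas *nodes*. Under nesting they form a forest with at most $n$ nodes and at most $d$ on any branch.

Take a node $\mathbf C^q_xH$. In $H$, replace the children of this node by truth values, and fix a valuation of $x$. The result is closed and has rank at most $k-1$. Indeed, each remaining quantified subformula had a free name in $A$, so every remaining chain extends at its front to a longer chain of $A$.

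By induction, the resulting formula is evaluated in $\mathsf P^O$, where $O$ is a fixed $\mathsf{CH}_{k-1}$-complete set, or is empty if $k=1$. Let $x$ list only atoms that occur. As a function of the node and of the values given to its children,
$$g=2\bigl(\#_xH-\lceil q2^{|x|}\rceil\bigr)+1$$
is then in $\mathsf{GapP}^O$. It is odd, satisfies $|g|\le2^{n+2}$, and is positive exactly when the node is true. For a $\mathbf D$-node use $-g$. Evaluating the forest from the leaves gives the bound $\mathsf P^{\mathsf{CH}_k}$.

For the reduction, we evaluate the forest in few rounds. Assume $n\ge4$ and let $\delta=\lceil\log_2n\rceil$. At the start of a round, call an unevaluated node *light* if it has at most $\delta$ unevaluated children. For each light node, ask for its value under *every* assignment to those children. This takes at most $n2^\delta\le2n^2$ parallel questions. Then use the answers to evaluate, from the bottom up, every light node whose children have all become evaluated.

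Consider a leaf of the forest of nodes still unevaluated after the round. All its children are now evaluated, so it was not light. It therefore lay above more than $\delta$ leaves of the previous forest of unevaluated nodes. Distinct leaves have disjoint subtrees, so each round divides the number of leaves by more than $\delta$. Each round also removes all the current leaves. Hence
$$r=\min\bigl(d,\ 1+\lfloor\log n/\log\delta\rfloor\bigr)$$
rounds suffice, whatever the answers. Lemma 11 gives the reduction.

For the last assertion, hardness already holds for prenex formulas with $k$ quantifiers. ∎

In [2], $\mathsf{CPL}_0$-validity is shown to be Turing complete for $\mathsf P^{\#\mathsf P}$, and its many-one status is left unsettled. Write $\mathsf{PrTIME}$ for unbounded-error probabilistic time.

**Corollary 13.** $\mathsf{CPL}_0$-validity is in $\mathsf{PrTIME}(n^{O(\log n/\log\log n)})$. So it is not many-one hard for $\mathsf P^{\#\mathsf P}$ unless all of $\mathsf P^{\#\mathsf P}$ lies in that class.

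*Proof.* A formula $A$ is valid exactly when the closed formula $\mathbf C^1A$ is. Apply Theorem 12 with $k=1$. The class in question is closed under polynomial-time many-one reductions. ∎

**Remark.** The exponent matches a lower bound of Beigel and Fu [5], which in this setting says that $\mathsf{CPL}_0$ can simulate $\ell=\Theta(\log^2n/\log\log n)$ adaptive $\mathsf{PP}$ queries. Split the queries into batches of $\lceil\log n\rceil$. Since $\mathsf P^{\mathsf{PP}[\log]}=\mathsf{PP}$ [6], each answer, and the final output, is a $\mathsf{PP}$ predicate of the input and the earlier batches. It is thus expressed by a polynomial-size formula $\mathbf C^qH$ that mentions each earlier answer only twice, in a biconditional with a fresh atom. Substitution gives size $n^{O(1)}(2\ell)^{O(\log n/\log\log n)}=n^{O(1)}$.

Both this simulation and Theorem 12 relativize, if formulas may apply an oracle predicate to tuples of atoms. By binary search, $\ell+1$ queries find the parity of $2^\ell$ oracle bits. An unbounded-error machine needs time $2^\ell$ for this, because parity has full threshold degree [19]. So no relativizing argument can lower the order of the exponent in Corollary 13.

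## 7 Related Works

The counting hierarchy and its complete problems are due to Wagner [24], and its oracle characterization to Torán [23]. Antonelli, Dal Lago and Pistone [2] turned these problems into a logic. Theorem 10 strengthens their completeness theorem, and Theorem 12 improves the level that their prenexing procedure yields.

The boundary between affine and non-affine languages is that of Creignou and Hermann [10], whose hardness result concerns function problems and Turing reductions. Many-one $\mathsf{PP}$-completeness of the threshold problem was known for particular languages, such as 3CNF and one-in-three constraints [3, 9]. The closest precursor of Lemma 4 is the work of Bannach, Demaine, Gomez and Hecher [4]. They express $\mathsf{GapP}$ functions as a difference of two counts of monotone or implicative 2CNFs, or by one count followed by postprocessing. Chan and Pak [8] study the equality of two counts for related problems. In Lemma 4 there is one count, and the term to be subtracted is computable in polynomial time. This is what permits its use under a counting quantifier.

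Akmal and Williams [1] discovered that a fixed threshold makes bounded-width CNFs tractable, and Tantau [22] extended this to iterated majority. The case $j=0$ of Theorem 10 comes from their work. Our hardness result shows that freeing the innermost threshold alone restores the full power of all the quantifiers before it.

Trees of oracle queries were studied for $\mathsf{NP}$ by Gottlob [16], and more general query graphs by Gharibian and Rudolph [15]. For Boolean formulas with $\mathsf{PP}$ gates, Beigel and Fu [5] proved the upper bound $\mathsf{PrTIME}(n^{O(\log n)})$. The rounds in Theorem 12 are a form of tree contraction [18] and use only the forest structure of the queries. They therefore improve that bound as well, to $\mathsf{PrTIME}(n^{O(\log n/\log\log n)})$.

## 8 Conclusion

For a finite constraint language, completeness for a level of the counting hierarchy needs only one non-affine relation and one free threshold. Without either of them, the problem is in $\mathsf P$. Outside prenex form, the level is bounded by the length of dependency chains, up to a quasi-polynomial overhead that disappears for bounded depth. We leave open whether the Cycle Lemma has an analogue for every $\#\mathsf P$-hard constraint language over a larger finite domain.

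## Appendix

### A Proofs from Section 5

*Proof of Lemma 7.* Let $\eta=\min(q,1-q)$, and let $m\ge1$ be least with $\eta2^m\ge(3m+1)2^n$. Then $m=O(n)$.

The numbers $T_m(0),\dots,T_m(m+1)$ decrease from $2^m$ to $0$. If $q2^m$ is at distance at least $2^n$ from all of them, choose $h$ so that it lies between $T_m(h+1)$ and $T_m(h)$, and we are done.

Otherwise $|q2^m-T_m(h)|<2^n$ for some $h$. Both $T_m(h)$ and $2^m-T_m(h)$ then exceed $3m2^n$, so $1\le h\le m$. By unimodality of the binomial coefficients,
$$\binom m{h-1}\ge\binom mh\ge\frac{T_m(h)}m\quad\text{if }h>\frac m2,\qquad\qquad\binom mh\ge\binom m{h-1}\ge\frac{2^m-T_m(h)}m\quad\text{if }h\le\frac m2.$$
In either case both coefficients exceed $3\cdot2^n$. Pascal's rule gives
$$T_{m+1}(h+1)=2T_m(h)-\binom mh,\qquad T_{m+1}(h)=2T_m(h)+\binom m{h-1}.$$
Since $|q2^{m+1}-2T_m(h)|<2\cdot2^n$, the pair $(m+1,h)$ satisfies the claim. ∎

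### B Proofs from Section 6

*Proof of Lemma 11.* Let $b=n+2$ and $N=2n^2$. Add dummy questions of value $1$ so that each round has exactly $N$ questions. Following [6, 20], put
$$p(t)=\prod_{l=0}^b(t+2^l)^2,\qquad U=2(b+1)^2.$$
For $|t|\le2^b$ we have $0\le p(t)\le2^U$. For $1\le t\le2^b$ we have
$$p(t)\ge1\qquad\text{and}\qquad p(-t)\le p(t)/9.\tag{6}$$
Indeed, $|t-2^l|/(t+2^l)$ is at most $1$ for every $l$, and at most $\frac13$ for $l=\lfloor\log_2t\rfloor$.

For $\sigma\in\{\pm1\}^{r\times N}$, run the procedure with the entries of $\sigma$ as answers, where $+1$ means yes. Let $g_{ij}(\sigma)$ be the value of $g$ at question $j$ of round $i$. It depends only on the rows of $\sigma$ before row $i$. Let $o(\sigma)$ be $+1$ if this run accepts and $-1$ otherwise. Put $\Lambda=(U+r)N$ and $e_i=\Lambda^{r+1-i}$, and define
$$V(\sigma)=\prod_{i,j}p\bigl(\sigma_{ij}\,g_{ij}(\sigma)\bigr)^{e_i},\qquad G=\sum_\sigma o(\sigma)V(\sigma).$$

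Let $\sigma^*$ be the array of correct answers. By (6), all factors of $V(\sigma^*)$ are at least $1$. Suppose that $\sigma$ first differs from $\sigma^*$ in row $i$. The factors from earlier rows agree. In row $i$ the questions agree, so no factor increases, and at least one is divided by $9^{e_i}$ or more. Each factor from a later row $l$ is at most $2^{Ue_l}$. Since $\sum_{l>i}e_l\le2e_i/\Lambda$,
$$\frac{V(\sigma)}{V(\sigma^*)}\le9^{-e_i}\,2^{2UNe_i/\Lambda}\le\Bigl(\frac49\Bigr)^{e_i}\le2^{-\Lambda}\le2^{-rN}.$$
There are fewer than $2^{rN}$ incorrect arrays, so $G$ has the sign of $o(\sigma^*)$.

Pad the input to length at least $\Lambda^r=n^{O(r)}$. Then $V(\sigma)$ is a product of polynomially many $\mathsf{GapP}^O$ values, measured in the padded length. The class $\mathsf{GapP}^O$ is closed under uniform polynomial-size products and exponential-size sums [13]. Hence $G$ is a $\mathsf{GapP}^O$ function of the padded input, and $G>0$ is a $\mathsf{PP}^O$ predicate. ∎
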